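\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\m}{\mathfrak m}

\begin{document}
\title[A Sharp Degree Bound For Local Cohomology Modules]{A Sharp Degree Bound For Associated Primes Of Local Cohomology Modules Of Polynomial Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a polynomial ring over a field of characteristic $p>0,$ and let $I$ be generated in degrees $d_1\geqslant\cdots\geqslant d_s.$ Y.~Zhang bounded the heights of the associated primes of $H^i_I(R)$ by $d_1+\cdots+d_s.$ For $i\geqslant2$ we lower this to $\max\{2,d_2-1\}+d_3+\cdots+d_i.$ Among bounds independent of $d_1,$ this one is optimal if $d_2\leqslant3,$ is attained for every value of $d_2,$ and is within $1$ of optimal whenever at least $3d_2/2$ of $d_2,\cdots,d_i$ exceed $1.$
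\end{abstract}
\maketitle

In what follows $k$ is a field of characteristic $p>0,$ $R=k[x_1,\cdots,x_n],$ $\m=(x_1,\cdots,x_n),$ and $I=(f_1,\cdots,f_s).$ The $f_j$ need not be homogeneous. We assume $\deg f_j\leqslant d_j,$ where $d_1\geqslant\cdots\geqslant d_s\geqslant1,$ and for $2\leqslant i\leqslant s$ we put
$$b_i=\max\{2,d_2-1\}+d_3+\cdots+d_i.$$
Our main theorem reads as follows.

\begin{theorem}\label{main}
If $2\leqslant i\leqslant s$ and $P\in\Ass H^i_I(R),$ then $\dim R/P\geqslant n-b_i.$
\end{theorem}

Y.~Zhang \cite[Theorem 1]{Z} proved that $\dim R/P\geqslant n-\sum d_j,$ and his argument also works with $d_1+\cdots+d_i$ in place of the full sum. We know of no later improvement. In Theorem~\ref{main} one generator may have any degree at all. The next theorem shows that little or nothing more can be gained by a bound of this kind.

\begin{theorem}\label{sharp}
Let $k$ be infinite, $s\geqslant2,$ and $d_2\geqslant\cdots\geqslant d_s\geqslant1.$ In each of the following cases there are forms $f_1,\cdots,f_s$ in $n$ variables, with $\deg f_j=d_j$ for $j\geqslant2,$ such that $\m\in\Ass H^s_I(R).$
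\begin{enumerate}
\item[(a)] $n=b_s,$ if $d_2\leqslant3,$ or if more than $d_2$ of $d_2,\cdots,d_s$ lie in $\{2,3\}.$
\item[(b)] $n\geqslant b_s-1,$ if at least $3d_2/2$ of $d_2,\cdots,d_s$ exceed $1.$
\item[(c)] $n>b_s-3\sqrt{d_2},$ if $s\geqslant5$ and $d_5\geqslant\sqrt{d_2}+1.$
\end{enumerate}
\end{theorem}

In these examples $\deg f_1$ may be large. If all the degrees are bounded by $d,$ Theorem~\ref{main} is still asymptotically optimal, uniformly in $d.$

\begin{theorem}\label{equal}
Let $k$ be infinite and $i,d\geqslant2.$ Let $\mu(i,d)$ be the largest height of an associated prime of $H^i_I(R),$ over all $n$ and all $I$ generated in degrees at most $d.$ Then
$$(1-9i^{-1/3})\,id\leqslant\mu(i,d)\leqslant(i-1)d.$$
\end{theorem}

We start with two reductions. The localization in the second one follows \cite{Z}.

\begin{lemma}\label{linear}
Let $R'=R[y_1,\cdots,y_r]$ and $I'=IR'+(y_1,\cdots,y_r).$ The associated primes of $H^{i+r}_{I'}(R')$ are the ideals $PR'+(y_1,\cdots,y_r)$ with $P\in\Ass H^i_I(R).$
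\end{lemma}

\begin{proof}
The \v Cech complex gives $H^{i+r}_{I'}(R')\cong H^i_I(R)\otimes_kH^r_{(y)}(k[y]).$ This module is $(y)$-torsion, and its submodule annihilated by $(y)$ is $H^i_I(R).$
\end{proof}

\begin{lemma}\label{reduce}
Suppose $1\leqslant i\leqslant s$ and $H^i_I(R)$ has an associated prime $P$ of height $h.$ Then there are an algebraically closed field $K\supseteq k$ and $g_1,\cdots,g_i\in R'=K[x_1,\cdots,x_h]$ such that $\deg g_j\leqslant d_j$ and $(x_1,\cdots,x_h)\in\Ass H^i_{(g_1,\cdots,g_i)}(R').$
\end{lemma}

\begin{proof}
Renumber the variables so that $x_{h+1},\cdots,x_n$ give a transcendence basis of $R/P,$ and let $K$ be the algebraic closure of $k(x_{h+1},\cdots,x_n).$ By flatness, the nonzero Artinian ring $R'/PR'$ embeds in $H^i_I(R').$ After a translation, therefore, $(x_1,\cdots,x_h)\in\Ass H^i_I(R').$ No degree has increased.

Choose $g_1,\cdots,g_i$ successively in the $K$-span of $f_1,\cdots,f_s,$ with $g_j$ outside each minimal prime of $(g_1,\cdots,g_{j-1})$ that does not contain $I.$ Then $W=V(g_1,\cdots,g_i)\setminus V(I)$ has codimension at least $i$ in the regular scheme $U=\operatorname{Spec}R'\setminus V(I).$ So the first term of the exact sequence
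$$H^{i-1}_W(U,\mathcal O_U)\rightarrow H^i_I(R')\rightarrow H^i_{(g_1,\cdots,g_i)}(R')$$
vanishes, and the second map is injective. By Gaussian elimination, which does not change the ideal, we can arrange that $g_j$ lies in the span of $f_j,\cdots,f_s.$
\end{proof}

Now let $k$ be algebraically closed and let $q$ be a power of $p.$ A rational function $u$ has a unique expression $u=\sum u_\alpha^qx^\alpha$ with $0\leqslant\alpha_j<q.$ Put $\kappa_q(u)=u_{(q-1,\cdots,q-1)}.$ This is the Cartier operator, which underlies the duality of \cite{LZZ} used in \cite{Z}. It is additive and satisfies $\kappa_q(v^qu)=v\kappa_q(u).$ It maps $R$ and each localization $R_g$ to itself, and
\begin{equation}\label{deg}
\deg\kappa_q(u)\leqslant\frac{\deg u+n}{q}-n\qquad(u\in R).
\end{equation}
This contraction of degrees is also the idea behind \cite{A} and \cite{Z}. Here we apply it to the relations which say that an element lies in the socle.

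Assume $s\geqslant1$ and $\m\in\Ass H^s_I(R).$ Then the $f_j$ are nonzero elements of $\m.$ Write
$$J=(f_2,\cdots,f_s),\quad f=f_2\cdots f_s,\quad\delta=d_2+\cdots+d_s,\quad B=(R/J)_{f_1}.$$
With $N=\sum_{l\geqslant2}R_{f_1f/f_l},$ set
$$M=H^{s-1}_J(R)_{f_1}=R_{f_1f}/N,\qquad H=H^s_I(R)=R_{f_1f}/(N+R_f),$$
and let $\iota:B\rightarrow M$ be the $R$-linear map $u\mapsto[u/f].$

\begin{proposition}\label{key}
In this situation there are $\sigma\in B$ and $g_1,\cdots,g_n\in R$ of degree at most $\delta+1-n$ such that $x_j\sigma=g_j$ in $B$ for all $j,$ and $\iota(\sigma-\lambda)\neq0$ for all $\lambda\in k.$
\end{proposition}

\begin{proof}
Both $\kappa_q$ and the $q$-th power map act on $H.$ The socle $E=(0:_H\m)$ is nonzero, and it has finite dimension because the Bass numbers of $H$ are finite \cite{HS}. Let $\eta\in E.$ Then $x_j\kappa_q(\eta)=\kappa_q(x_j^q\eta)=0,$ so $\kappa_q(E)\subseteq E.$ The element $\eta'=(x_1\cdots x_n)^{q-1}\eta^q$ lies in $E,$ as $x_j\eta'$ is a multiple of $(x_j\eta)^q,$ and $\kappa_q(\eta')=\eta.$ Thus $\kappa_q:E\rightarrow E$ is surjective. Being semilinear for an automorphism of $k,$ it is bijective.

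Let $u\in R_{f_1f}$ represent a nonzero $\eta\in E.$ For some $t$ we have $(f_1f)^tu\in R$ and
$$x_ju=\frac{u_j}{f^t}+\sum_{l\geqslant2}\frac{u_{jl}}{(f_1f/f_l)^t}\qquad(1\leqslant j\leqslant n)$$
with $u_j,u_{jl}\in R.$ Take $q\geqslant t,$ multiply by $x_j^{q-1}$ and apply $\kappa_q.$ We get
$$x_j\kappa_q(u)=\frac{g_j}{f}+\sum_{l\geqslant2}\frac{g_{jl}f_l}{f_1f},\qquad g_j=\kappa_q(x_j^{q-1}u_jf^{q-t}),\quad g_{jl}\in R.$$
By (\ref{deg}), $\deg g_j<\delta+2-n$ if $q$ is large. Let $\sigma$ be the image in $B$ of $f\kappa_q(u)\in R_{f_1}.$ Then $x_j\sigma=g_j,$ and the image of $\iota(\sigma-\lambda)$ in $H$ is $\kappa_q(\eta)\neq0.$
\end{proof}

\begin{proposition}\label{top}
Let $k$ be algebraically closed, $s\geqslant1$ and $\m\in\Ass H^s_I(R).$ Then $n\leqslant\max\{s,\delta\}.$ If $s\geqslant2$ and $d_2\geqslant3,$ then $n<\delta.$
\end{proposition}

\begin{proof}
Let $\mathcal Q$ be the set of minimal primes of $J$ not containing $f_1.$ They have height at most $s-1$ by Krull's theorem. Since $H$ is a quotient of $M,$ we have $M_\m\neq0,$ so some $Q_0\in\mathcal Q$ is contained in $\m.$ Note also that $\m B=B,$ because $f_1\in\m.$

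Suppose $n>s$ and $n\geqslant\delta.$ Take $\sigma$ and $g_j$ from Proposition~\ref{key}, so that $\deg g_j\leqslant1.$ If, say, $g_1(0)\neq0,$ then the $n-1$ elements $g_1x_j-g_jx_1,$ $j\geqslant2,$ are part of a regular system of parameters of $R_\m.$ They vanish in $B,$ hence lie in $Q_0,$ and this contradicts $n>s.$ So all $g_j$ are linear forms. They are not all zero, since $\sigma\neq0$ and $\m B=B.$ Therefore $\delta+1-n\geqslant1,$ that is, $n=\delta.$

This proves the first assertion. By Lemma~\ref{reduce} it follows that, for every ideal $I$ and every $0\leqslant i\leqslant s$ (the case $i=0$ being trivial),
\begin{equation}\label{weak}
\height P\leqslant\max\{i,\,d_2+\cdots+d_i\}\qquad\text{for all }P\in\Ass H^i_I(R).
\end{equation}

Suppose now that $d_2\geqslant3$ and $n\geqslant\delta.$ Then $n=\delta>s.$ If $d_s=1,$ then $f_s$ is a nonzero linear form, and by Lemma~\ref{linear} we may pass to $R/(f_s),$ lowering $n,$ $s$ and $\delta$ by one. So assume $d_s\geqslant2.$ Then $n>2(s-1).$

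Let $R_1$ be the space of linear forms. As we have seen, there is a linear map $\varphi:R_1\rightarrow R_1$ with $\sigma\ell=\varphi(\ell)$ in $B$ for all $\ell\in R_1.$ If $\chi$ is its characteristic polynomial, then $\chi(\sigma)\m=0,$ so $\chi(\sigma)=0.$ Hence, modulo each $Q\in\mathcal Q,$ the element $\sigma$ is a constant $\lambda_Q.$ Then $\im(\varphi-\lambda_Q)\subseteq Q,$ so
$$\operatorname{rank}(\varphi-\lambda_Q)\leqslant s-1<n/2.$$
It follows that all the $\lambda_Q$ are equal. Subtracting their common value from $\sigma$ and $\varphi,$ we may assume that $\sigma$ is nilpotent and that $\rho=\operatorname{rank}\varphi\leqslant s-1.$ We still have $\iota(\sigma)\neq0.$

The elements of $\im\varphi$ are now nilpotent in $B.$ Thus $M=H^{s-1}_{J'}(R)_{f_1},$ where $J'=J+(\im\varphi).$ Since $\ker\varphi$ annihilates $\iota(\sigma),$ the module $H^{s-1}_{J'}(R)$ has an associated prime of height at least $n-\rho.$ By Lemma~\ref{linear}, over the polynomial ring $\bar R=R/(\im\varphi)$ the module $H^{s-1-\rho}_J(\bar R)$ has an associated prime of height at least $n-2\rho.$ Apply (\ref{weak}) to the generators $f_2,\cdots,f_s$ of $J\bar R.$ As $n-2\rho>s-1-\rho,$ we must have $s-1-\rho\geqslant2$ and $n-2\rho\leqslant d_3+\cdots+d_{s-\rho}.$ All $d_j$ are at least $2,$ so $n\leqslant d_3+\cdots+d_s<\delta,$ a contradiction.
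\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{reduce} we may assume that $k$ is algebraically closed, $i=s$ and $P=\m.$ If $d_2\leqslant2,$ then $b_s=\max\{s,\delta\}.$ If $d_2\geqslant3,$ then $b_s=\delta-1.$ In both cases Proposition~\ref{top} gives $n\leqslant b_s.$
\end{proof}

We turn to the examples, over an infinite field $k.$ Each consists of a complete intersection and one further generator, a sum of cofactors. This shape is familiar from the ideals of large projective dimension of Burch \cite{B}; compare also McCullough \cite{M}. We need a socle element of $R/I$ that survives in $H^s_I(R),$ and we obtain it from a Cayley--Bacharach relation.

Let $A=k[w_1,\cdots,w_m],$ let $a\geqslant0,$ and let $L$ be a set of $m+a$ pairwise nonproportional linear forms of $A.$ Let $S\subset k^m$ be a finite set of pairwise nonproportional nonzero vectors. Call $(L,S)$ a \emph{configuration of degree $a$} if the following hold.
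\begin{enumerate}
\item[(C1)] At each $v\in S$ exactly $m-1$ members of $L$ vanish, and they are linearly independent.
\item[(C2)] Up to a scalar, there is exactly one nontrivial relation $\sum_{v\in S}c_v\phi(v)=0$ valid for all forms $\phi\in A$ of degree $a,$ and all its coefficients $c_v$ are nonzero.
\end{enumerate}
In particular $|S|\geqslant2.$ Let $Z$ be a finite set of new variables and $R=A[Z].$ Partition $L\cup Z$ into nonempty \emph{blocks} $D_2,\cdots,D_s,$ and let $f_j$ be the product of the members of $D_j.$ Thus
\begin{equation}\label{count}
n=|D_2|+\cdots+|D_s|-a.
\end{equation}

\begin{proposition}\label{build}
Suppose that for each $v\in S$ we are given $\Lambda_v\subseteq L\cup Z$ such that
\begin{enumerate}
\item $\Lambda_v\cap L$ is the set of members of $L$ vanishing at $v;$
\item $\Lambda_v$ meets every block at most once, and meets every block that meets $L;$
\item every variable in $Z$ lies in some $\Lambda_v.$
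\end{enumerate}
Let $F_v$ be the product of the $f_j/\ell$ over all pairs $(j,\ell)$ with $\ell\in\Lambda_v\cap D_j.$ Put $f_1=\sum_{v\in S}F_v$ and $I=(f_1,\cdots,f_s).$ Then $\m\in\Ass H^s_I(R).$
\end{proposition}

\begin{proof}
Let $J=(f_2,\cdots,f_s)$ and $f=f_2\cdots f_s.$ Clearly $\Lambda_vF_v\subseteq J.$ By (C1), $\Lambda_v\cap L$ defines the line $kv.$ So if $u\neq v,$ some member of $\Lambda_v\cap L$ is nonzero at $u,$ and it divides $F_u$ by condition (2). In particular $F_uF_v\in J.$

Choose forms $\phi_v\in A$ of degree $a$ with $\phi_v(v)=1,$ and put $G_v=\phi_vF_v.$ For any form $\phi\in A$ of degree $a$ we have $\phi F_v\equiv\phi(v)G_v$ modulo $J,$ hence $\sum_v\phi(v)G_v\in I.$ By (C2) the vectors $(\phi(v))_{v\in S}$ fill the hyperplane $\sum c_vt_v=0.$ Therefore all the elements $G_v/c_v$ have the same class in $R/I.$ This class is annihilated by every $\Lambda_v,$ and these sets together generate $\m.$

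We claim that the class is nonzero. Otherwise $G_v\equiv\psi f_1$ modulo $J$ for some $\psi\in R.$ For $u\in S,$ let $Y_u$ be the linear space defined by $\Lambda_u$ together with one variable from each block missed by $\Lambda_u.$ It contains the line through $(u,0).$ On $Y_u$ the ideal $J$ and all $F_{u'}$ with $u'\neq u$ vanish, while $F_u$ does not vanish identically. Hence $\psi=\phi_v$ on $Y_v,$ and $\psi=0$ on $Y_u$ for $u\neq v.$ So the degree $a$ part of $\psi(w,0)$ is $1$ at $v$ and $0$ on the rest of $S.$ This contradicts $c_v\neq0.$

Fix $v.$ The set $\Lambda_v\cap L,$ one further member of $L,$ and $Z$ form a basis $y_1,\cdots,y_n$ of the linear forms of $R.$ Write $f=\phi\,y_1\cdots y_n,$ so that $\phi\in A$ has degree $a$ and $\phi(v)\neq0.$ By the above, $g=\phi F_v$ satisfies $I:g=\m.$ It remains to show that $[g/(f_1f)]\in H^s_I(R)$ is nonzero. If it were zero, then $g(f_1f)^{q-1}\in I^{[q]}$ for some power $q$ of $p.$ Since $F_vf_1^{q-1}\equiv F_v^q$ modulo $J,$ and $f^{q-1}J\subseteq I^{[q]},$ we would get
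$$g^q(y_1\cdots y_n)^{q-1}=\phi F_v^qf^{q-1}\in I^{[q]}.$$
But $I^{[q]}:g^q=\m^{[q]}=(y_1^q,\cdots,y_n^q)$ by the flatness of Frobenius, and this ideal does not contain $(y_1\cdots y_n)^{q-1}.$
\end{proof}

We shall use two kinds of configurations.

\emph{Grids.} Let $T_1,\cdots,T_{m-1}\subset k$ be finite nonempty sets, not all singletons. Put
$$S=T_1\times\cdots\times T_{m-1}\times\{1\},\qquad L_\nu=\{w_\nu-\lambda w_m:\lambda\in T_\nu\},\qquad L=\bigcup L_\nu.$$
Then $a=\sum(|T_\nu|-1)-1,$ and (C1) is clear. The monomials in $w_1,\cdots,w_{m-1}$ of degree less than $|T_\nu|$ in each $w_\nu$ are a basis of the functions on $S.$ The forms of degree $a$ give exactly the span of all of these but the top one. The top monomial occurs in the Lagrange polynomial of every point, so (C2) holds.

\emph{Parity configurations.} Let $a\geqslant1$ and $r\geqslant2.$ Take coordinates $w_{\nu,\alpha}$ on $k^{(a+1)r},$ where $0\leqslant\nu\leqslant a$ and $\alpha\in\mathbb Z/r.$ Identify $k^m,$ where $m=(a+1)r-a,$ with the subspace on which the $a+1$ sums $\sum_\alpha w_{\nu,\alpha}$ agree. Let $L$ consist of the restrictions of the coordinates. For each tuple $(\alpha_0,\cdots,\alpha_a)$ with sum $0$ or $1$ in $\mathbb Z/r,$ put into $S$ the vector whose coordinates $w_{\nu,\alpha_\nu}$ are $1$ and whose other coordinates are $0.$ Then $|S|=2r^a,$ and each member of $L$ is nonzero at $2r^{a-1}$ points of $S.$

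The $m-1$ coordinates vanishing at a point of $S$ define the line through it, which is (C1). As a function on $S,$ a monomial of degree $a$ in $L$ is either zero or the indicator function of the tuples with certain entries prescribed, at most $a$ in number. Among such tuples the sums $0$ and $1$ occur equally often. So the signs $c_v=\pm1,$ chosen according to the sum, give a relation. Prescribing exactly $a$ entries shows that every relation has opposite coefficients at two tuples differing in one entry. Any two tuples of $S$ are joined by a chain of such changes, obtained by alternately adding $1$ to an entry and subtracting $1$ from an entry. This proves (C2).

\begin{proof}[Proof of Theorem~\ref{sharp}]
If $d_2=1,$ take $I=(x_1,\cdots,x_s)$ and $n=s.$ Otherwise we choose a configuration and distribute $L$ among the blocks so that no two forms in a block vanish at the same point of $S.$ Then we fill $D_j$ up to size $d_j$ with $e_j$ new variables. Let $S_j$ be the set of points of $S$ at which no member of $D_j\cap L$ vanishes. In each case below, for every $j,$
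$$1\leqslant e_j\leqslant|S_j|\qquad\text{or}\qquad e_j=|S_j|=0.$$
So there are surjections $S_j\rightarrow D_j\cap Z.$ Let $\Lambda_v$ consist of the members of $L$ vanishing at $v$ and the images of $v$ under these surjections. It meets every block exactly once. Hence Proposition~\ref{build} applies and $f_1$ is homogeneous. By (\ref{count}), $n=\delta-a,$ where $\delta=d_2+\cdots+d_s.$

If $d_2\in\{2,3\},$ use a grid with $m=2$ and $|T_1|=d_2,$ and let $D_2=L.$ Then $e_2=|S_2|=0,$ and $e_j=d_j\leqslant|S|$ for $j\geqslant3.$ Here $a=d_2-2,$ so $n=b_s.$ From now on let $d_2\geqslant4,$ so that $b_s=\delta-1.$

(a) Use the parity configuration with $a=1$ and $r=\lceil d_2/2\rceil.$ Put its $2r\leqslant d_2+1$ forms into distinct blocks with $d_j\in\{2,3\}.$ For these blocks $1\leqslant e_j\leqslant2=|S_j|.$ For the others $e_j=d_j\leqslant2r=|S_j|.$ We get $n=b_s.$

(b) Use the parity configuration with $a=2$ and $r=\lfloor d_2/2\rfloor.$ Put its $3r$ forms into distinct blocks with $d_j\geqslant2.$ For these blocks $1\leqslant e_j=d_j-1\leqslant2r=|S_j|.$ For the others $e_j=d_j\leqslant2r+1\leqslant2r^2=|S_j|.$ We get $n=b_s-1.$

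(c) Let $r=\lceil\sqrt{d_2/2}\rceil,$ so that $r<d_5.$ Use a grid with $m=3$ and $|T_1|=|T_2|=2r.$ Divide $L_1$ equally between $D_2$ and $D_3,$ and $L_2$ equally between $D_4$ and $D_5.$ Then $1\leqslant e_j\leqslant d_2\leqslant2r^2\leqslant|S_j|$ for all $j.$ Here $a=4r-3,$ so $n=b_s-4(r-1)>b_s-3\sqrt{d_2}.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equal}]
The upper bound follows from Theorem~\ref{main}. For the lower bound we may assume $i>9^3.$ Put
$$r=\lceil i^{2/3}\rceil,\qquad r'=\lceil d\,i^{-1/3}\rceil,\qquad e=d-r'+1,\qquad t=i-4-7r.$$
Then $r'\leqslant d,$ $e\geqslant d(1-i^{-1/3})$ and $t\geqslant i(1-8i^{-1/3})>0.$

Take a grid with $m=4,$ $|T_1|=|T_2|=r$ and $|T_3|=r'.$ Let $D_2=L_1,$ $D_3=L_2,$ $D_4=L_3,$ and let $D_5,\cdots,D_{t+4}$ consist of $e$ new variables each. As $|S|=r^2r'\geqslant id\geqslant te,$ there is a surjection $S\rightarrow Z.$ Let $\Lambda_v$ consist of the three members of $L$ vanishing at $v$ and the image of $v.$ By Proposition~\ref{build}, $H^{t+4}_I(R)$ has an associated prime of height $te+4.$

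The generators $f_j$ with $j\geqslant4$ have degree at most $d.$ Let $P_1,\cdots,P_r$ be the quotients of $f_2$ by its linear factors, and $Q_1,\cdots,Q_r$ those of $f_3.$ Then
$$f_1=\sum_{\alpha=1}^rP_\alpha\sum_{\beta=1}^rQ_\beta C_{\alpha\beta},\qquad\deg C_{\alpha\beta}\leqslant(r'-1)+(e-1)=d-1.$$
We lower the degrees of $f_1,f_2,f_3$ with auxiliary variables. To \emph{name} a polynomial $\psi$ is to adjoin a variable $y$ to the ring and the generator $y-\psi$ to the ideal. By Lemma~\ref{linear} and a change of variables, this raises both the cohomological index and the height of the associated prime by one.

Order the linear factors of $f_2.$ Name successively their initial products, their final products, and the $P_\alpha,$ writing each as a product of at most two linear forms in the variables already present. This takes at most $3r$ quadratic or linear generators. Do the same for $f_3$ and the $Q_\beta.$ Then name the $r$ sums $\sum_\beta Q_\beta C_{\alpha\beta},$ with each $Q_\beta$ replaced by its name. These generators have degree at most $d.$

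Modulo the new generators, $f_1,f_2,f_3$ are congruent to polynomials of degree at most $2.$ Naming $0$ if necessary, we use exactly $7r$ names. The resulting ideal has $t+4+7r=i$ generators of degree at most $d,$ and its $i$-th local cohomology module has an associated prime of height at least $te\geqslant(1-9i^{-1/3})\,id.$
\end{proof}

Zhang \cite{Z} raised a question whose positive answer would have bounded the projective dimension of $R/I$ by $\sum d_j,$ and so settled Stillman's problem. McCullough \cite{M} showed that this bound fails, and that any bound must grow at least exponentially. That some bound exists was proved by Ananyan and Hochster \cite{AH}. For $H^s_I(R)=\varinjlim R/I^{[q]},$ however, a linear bound does hold.

\begin{proposition}
If $s\geqslant2,$ the flat dimension of $H^s_I(R)$ is at most $b_s.$ Equality holds in the examples of Theorem~\ref{sharp}(a).
\end{proposition}

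\begin{proof}
Let $H=H^s_I(R)$ be nonzero, of flat dimension $j.$ Choose a prime $P$ with $\Tor_j^R(R/P,H)\neq0.$ This module is torsion-free over $R/P,$ because $\Tor^R_{j+1}(-,H)=0.$ It therefore survives the base change made in Lemma~\ref{reduce}, and we may assume that $k$ is algebraically closed and $\Tor^R_j(R/\m,H)\neq0.$

If $n>b_s,$ then $\m\notin\Ass H$ by Theorem~\ref{main}. The set $\Ass H$ is finite \cite{HS}, so some linear form $\ell$ is a nonzerodivisor on $H.$ Then $H/\ell H=H^s_I(R/(\ell))$ and $\Tor_j^R(k,H)=\Tor_j^{R/(\ell)}(k,H/\ell H).$ Repeating this, we reach $n\leqslant b_s,$ and then $j\leqslant n\leqslant b_s.$ The last assertion holds because $\Tor^R_n(k,H)\cong(0:_H\m).$
\end{proof}

We have not determined the optimal bound for every sequence of degrees. For instance, Theorem~\ref{sharp} does not cover $s\in\{3,4\}$ with $d_2\geqslant4,$ and Theorem~\ref{equal} is only asymptotic. For long sequences a gap of one remains.

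\begin{question}
Let $d_2=\cdots=d_s=d\geqslant4$ and $s-1\geqslant3d/2,$ and let $d_1$ be arbitrary. By Theorems~\ref{main} and~\ref{sharp}, the largest possible height of an associated prime of $H^s_I(R)$ is either $(s-1)d-2$ or $(s-1)d-1.$ Is it always $(s-1)d-2?$
\end{question}

\end{document}
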